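\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\F{\mathbb F}\def\Z{\mathbb Z}\def\CP{\mathbb{CP}}\def\T{\mathbb T}
\def\PU{\mathrm{PU}}\def\SU{\mathrm{SU}}\def\PGL{\mathrm{PGL}}
\def\sg{\operatorname{sg}}
\def\Bit{\mathbf{Bitangent}}\def\Cur{\mathbf{Curve}}

\title[Exact topological complexity of enumerative problems]{Exact topological complexity of enumerative problems for plane curves of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the topological complexity, in Smale's sense, of two infinite families of enumerative problems. Finding the bitangents of a plane curve of even degree $d\ge4$ takes exactly $d(d+3)/2$ branchings. If only general curves have to be handled, the answer is $d(d+3)/2-8$ for every $d\ge 4$. Finding the rational curves of degree $d\ge5$ through $3d-1$ general points takes exactly $6d-10$ branchings, and the answer in genus $g$ is $6d+2g-10$ for asymptotically all $g$. We also compute the corresponding Schwarz genera and essential dimensions.
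\end{abstract}

\maketitle

\section{Introduction}

Two counts are basic to the enumerative geometry of complex plane curves:
\begin{enumerate}
\item a general curve of degree $d$ has $b_d=\frac12d(d-2)(d^2-9)$ bitangents (Pl\"ucker);
\item finitely many irreducible curves of degree $d$ and geometric genus $g$ pass through $3d+g-1$ general points. They were counted by Kontsevich \cite{KM} for $g=0$ and by Caporaso and Harris \cite{CH} for all $g$.
\end{enumerate}
These numbers do not say how hard the solutions are to find. Smale's \emph{topological complexity} \cite{Smale} measures one aspect of this difficulty, the number of case distinctions that an algorithm must contain. Chen and Wan \cite{CW} and Chen and Gu \cite{CG} began to study it for enumerative problems, and proved lower bounds for problems on cubics and quartics. Here we compute it exactly for both problems above, with no bound on the degree.

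An \emph{algorithm} is a finite rooted tree. Its computation nodes evaluate continuous real functions of the data, its branching nodes test the sign of a number, and its leaves return an output. The \emph{topological complexity} of a problem is the least number of branching nodes in an algorithm that solves it. Smale allows only arithmetic operations at computation nodes. All our values hold in that model too, if the inputs are confined to a sufficiently large compact set.

A \emph{bitangent} of a curve $F$ will mean a line $\lambda$ together with its contact divisor, that is, an effective divisor $D$ of degree $2$ on $\lambda$ such that $F|_\lambda$ vanishes on $2D$. The problems are:
\begin{itemize}
\item $\Bit_d(\epsilon)$: given the coefficients of a smooth curve of degree $d$ with $b_d$ distinct bitangents, list the bitangents within $\epsilon$.
\item $\Cur_{d,g}(\epsilon)$: given $3d+g-1$ general points of $\C^2$, list the irreducible curves of degree $d$ and genus $g$ through them within $\epsilon$.
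\end{itemize}
Distances are measured in any metric on the relevant space of solutions. We say that a problem has \emph{generic topological complexity} $r$ if $r$ branching nodes suffice on some nonempty Zariski open set of inputs, while on every such set at least $r$ are needed once $\epsilon$ is small.

Call $g$ \emph{admissible} for $d$ if $g=\sum\binom{a_i}2$ for some positive integers $a_i$ with $\sum a_i=d-3$. Genus $0$ is always admissible. For fixed $c<\frac12$ and large $d$, so is every $g\le cd^2$: choose $a_1$ and $a_2$ greedily and finish with parts equal to $2$ or $1$. The largest possible genus is about $d^2/2$.

\begin{thm}\label{main}
Put $N=d(d+3)/2$.
\begin{enumerate}
\item For even $d\ge4$ and small $\epsilon$, the topological complexity of $\Bit_d(\epsilon)$ is exactly $N$.
\item For every $d\ge4$, the generic topological complexity of $\Bit_d(\epsilon)$ is exactly $N-8$.
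\item For $d\ge5$ and admissible $g$, the generic topological complexity of $\Cur_{d,g}(\epsilon)$ is exactly $6d+2g-10$.
\end{enumerate}
\end{thm}

The theorem is deduced from statements about covering spaces. Let
\begin{align*}
B_d&:=\{\text{smooth curves of degree $d$ with $b_d$ distinct bitangents}\}\subset\CP^N,\\
E_d&:=\{\text{curves in $B_d$ with an ordering of their bitangents}\}.
\end{align*}
Then $E_d\to B_d$ is a principal $S_{b_d}$-cover. Every smooth quartic lies in $B_4$.

\begin{defn}[\cite{Schwarz}]
The \emph{Schwarz genus} $\sg(E\to B)$ of a cover is the least number of open sets that cover $B$ and over each of which there is a continuous section.
\end{defn}

\begin{thm}\label{even}
For even $d\ge4$, $\sg(E_d\to B_d)=N+1$.
\end{thm}

\begin{thm}\label{generic}
Let $d\ge4$. Over every nonempty Zariski open subset of $B_d$ the cover $E_d$ has Schwarz genus at least $N-7$, with equality over all sufficiently small ones.
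\end{thm}

Similarly, the ordered lists of solutions of $\Cur_{d,g}$ form a cover $E_{d,g}\to B_{d,g}$ of a Zariski open subset of $(\C^2)^{3d+g-1}$.

\begin{thm}\label{severi}
Let $d\ge5$ and let $g$ be admissible. Over every nonempty Zariski open subset of $B_{d,g}$ the cover $E_{d,g}$ has Schwarz genus at least $6d+2g-9$, with equality over all sufficiently small ones.
\end{thm}

The numbers $N-8$ and $6d+2g-10$ count the parameters of the input modulo $\PGL_3$. The proofs show that no formula for the solutions can use fewer. Recall that the \emph{essential dimension} \cite{BR} of a cover is the least dimension of a variety from which it is generically pulled back.

\begin{cor}\label{ed}
In the situations of Theorems \ref{generic} and \ref{severi}, the essential dimensions of the covers are $N-8$ and $6d+2g-10$.
\end{cor}

Here is an outline of the proofs. For Theorems \ref{generic} and \ref{severi} we degenerate the input until solving the problem requires an independent square root for every modulus. Theorem \ref{even} needs eight more dimensions. Chen and Gu found eight dimensions in the $\PU_3$-orbit of one quartic invariant under the Klein four-group $H$. The main step is to combine the two sources. We construct a closed manifold $Z\subset B_d$ of dimension $N-8$, made of curves close to unions of lines and at most one conic, which is stable under $H$. Sweeping $Z$ around by $\SU_3$ gives an $N$-dimensional cycle on which a product of Stiefel--Whitney classes is nonzero.

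For quartics, \cite{CG} places the Schwarz genus between $9$ and $15$; Theorem \ref{even} says that it is $15$. For the roots of a polynomial, see \cite{Smale,Vassiliev,DPS,Arone}. The use of Stiefel--Whitney classes on tori goes back to that setting. Bounding essential dimension by local monodromy and symbols is a known method \cite{RY,GMS,BF}, and the case $d=4$ of Corollary \ref{ed} is contained in \cite{FKW}. Limits of bitangents on nodal curves are classical; see \cite{Harris,CS}. The degeneration in Section \ref{secsev} is that of Caporaso and Harris \cite{CH}. What we add is the determination of enough monodromy to reach the upper bounds, and the symmetric cycle. For odd $d$ our results only place the full complexity of $\Bit_d(\epsilon)$ between $N-8$ and $N$, and we do not treat inadmissible genera.

\section{Preliminary results}

Cohomology has coefficients in $\F_2$ throughout.

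\subsection{General results about Schwarz genus}

\begin{prop}[\cite{Schwarz}; see also {\cite[\S2.1]{CG}}]\label{schwarz}
Let $E\to B$ be a principal $S_b$-cover of a connected manifold.
\begin{enumerate}
\item Pulling back the cover does not increase its Schwarz genus.
\item If $B$ has the homotopy type of a CW complex of dimension $r$, then $B$ is a union of $r+1$ open sets that are null-homotopic in $B$. Hence $\sg(E\to B)\le r+1$.
\item Let $Y$ be a connected manifold mapping to $B$, and let $\Pi\le S_b$ be the monodromy group of the cover pulled back to $Y$. If $H^r(B\Pi)\to H^r(Y)$ is nonzero, then $\sg(E\to B)\ge r+1$.
\end{enumerate}
\end{prop}

Part (2) applies to smooth affine varieties of dimension $r$, by the Andreotti--Frankel theorem. In the setting of (3), call a flat real vector bundle on $Y$ \emph{subordinate} to the cover if its holonomy factors through $\Pi$. The Stiefel--Whitney classes of such a bundle come from $B\Pi$.

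\begin{lem}\label{upper}
The upper bounds in Theorems \ref{even}, \ref{generic}, \ref{severi} and Corollary \ref{ed} hold.
\end{lem}

\begin{proof}
The triples $(F,\lambda,D)$ form a projective bundle over the smooth fourfold of pairs $(\lambda,D)$, of total dimension $N$. Over the affine variety of smooth curves this space is finite and flat of degree $b_d$. So $B_d$ is the complement there of the image of the ramification divisor, and is affine of dimension $N$.

In both problems $\PGL_3$ acts generically freely on the inputs, and the cover is equivariant. Over a suitable Zariski open set the cover is therefore pulled back from a smooth affine open subset of the quotient. That quotient has dimension $N-8$ in the first problem and $2(3d+g-1)-8$ in the second. Now apply Proposition \ref{schwarz}.
\end{proof}

\subsection{Symbols}
For a field $K\supset\C$ and $f\in K^\times$, let $(f)\in H^1(K)=K^\times/K^{\times2}$ denote the class of $f$ in Galois cohomology. A product $(f_1)\cdots(f_r)$ is called a \emph{symbol}. A discrete valuation has a residue map, which sends $(f)(u_1)\cdots(u_r)$ to $(\bar u_1)\cdots(\bar u_r)$ when $f$ is a uniformizer and the $u_i$ are units \cite{GMS}. Iterating it gives the following rule.
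\begin{equation}\label{rule}
\parbox{0.85\textwidth}{If $\omega\in H^*(K)$ is nonzero, $c_i\in K^\times$ and $s\le n$, then $(c_1z_1)\cdots(c_sz_s)\,\omega$ is nonzero over the rational function field $K(z_1,\dots,z_n)$.}
\end{equation}

\begin{prop}\label{symbol}
Let $E\to X$ be an \'etale principal $S_b$-cover of a smooth irreducible complex variety. Let $K=\C(X)$ and let $L$ be the function field of a component of $E$. Let $K_1$ be any field containing $K$, and put $L_1=LK_1$. Suppose that $f_1,\dots,f_r\in K_1^\times$ are squares in $L_1$ and that $(f_1)\cdots(f_r)\neq0$ in $H^r(K_1)$. Then the cover has Schwarz genus at least $r+1$ over every nonempty Zariski open $U\subset X$. Its essential dimension is at least $r$.
\end{prop}

\begin{proof}
Let $\Pi=\operatorname{Gal}(L_1/K_1)\le\operatorname{Gal}(L/K)$. The symbol is the inflation of a class $w\in H^r(B\Pi)$. Let $E'$ be the component of $E|_U$ with function field $L$, and let $Y=E'/\Pi$. The cover pulled back to $Y$ has monodromy group $\Pi$. Since $\C(Y)=L\cap K_1$, there is a map $\operatorname{Spec}K_1\to Y$, and it takes the image of $w$ in the \'etale cohomology of $Y$ to the symbol. By Artin's comparison theorem, $w$ is nonzero in the singular cohomology of $Y$. Proposition \ref{schwarz}(3) gives the first claim.

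A cover that is generically pulled back from dimension $r'$ is, over some $U$, pulled back from a smooth affine variety of that dimension. So $r'\ge r$ by Proposition \ref{schwarz}(2).
\end{proof}

\subsection{A homogeneous space}
Let $H=\{1,\iota_1,\iota_2,\iota_3\}\subset\SU_3$, where $\iota_j$ is diagonal with $1$ in position $j$ and $-1$ in the other two positions. Chen and Gu show that $H^*(BH)\to H^*(\PU_3/H)$ is surjective \cite[proof of Proposition 4.3]{CG}. The cover $\SU_3/H\to\PU_3/H$ has odd degree, so we obtain:

\begin{prop}\label{orbit}
The map $H^8(BH)\to H^8(\SU_3/H)=\F_2$ is nonzero.
\end{prop}

\section{The bitangents of plane curves}

\subsection{Bitangents near a nodal curve}
Let $F_0$ be a curve whose only singularities are nodes. Call $(\lambda_0,n+n')$ a \emph{simple bitangent} of $F_0$ if $n\ne n'$ and $F_0|_{\lambda_0}$ vanishes to order exactly $2$ at both points. If both points are nodes, we say that they are \emph{partners}. Thus two nodes are partners when the line joining them is not tangent to a branch at either one.

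At a node $n$, choose an affine plane in $\C^3$ as a chart. Write the quadratic part of $F_0$ at $n$ as $\kappa m_1m_2$, where the linear forms $m_1,m_2$ define the tangents to the branches. A form $F$ close to $F_0$ has a unique critical point $c$ near $n$ in this chart. Let $t=t_n=F(c)$.

\begin{lem}\label{local}
Let $(\lambda_0,n+n')$ be a simple bitangent of $F_0$, and let $j$ be the number of nodes among $n,n'$. Every smooth $F$ close to $F_0$ has exactly $2^j$ bitangents near it. If $j=2$, their contact points $x$ near $n$ satisfy
\[x-c=\pm\sqrt{-t}\,(\xi+o(1)),\]
where each sign occurs twice and the vector $\xi\ne0$ depends only on $F_0,n,n'$ and the chart. Moreover,
\begin{equation}\label{square}
m_1(x-c)^2=\frac t\kappa\cdot\frac{m_1(n')}{m_2(n')}\,(1+o(1)).
\end{equation}
These statements are uniform over compact families of $(F_0,n,n')$.
\end{lem}

\begin{proof}
For $\lambda$ near $\lambda_0$, the function $F|_\lambda$ has a unique critical point $x$ near $n$. Let $\varphi$ be its critical value, and define $\varphi'$ likewise at $n'$. The bitangents are given by $\varphi=\varphi'=0$.

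Suppose that $n$ is a node. Let $s$ be the displacement of $\lambda$ from $c$ in a fixed direction transverse to $\lambda_0$. When $s=0$ we have $x=c$, $\varphi=t$ and $\partial\varphi/\partial s=0$. Since $\lambda_0$ is not tangent to a branch, $\varphi=t+s^2w$ with $w$ holomorphic and nonvanishing. Put $\sigma=s\sqrt w$. If $n$ is a smooth point, put $\sigma=\varphi$. Define $\sigma'$ likewise. At $(F_0,\lambda_0)$ the differentials of $\sigma$ and $\sigma'$ in $\lambda$ are nonzero and conormal to the pencils of lines through $n$ and $n'$. So $(\sigma,\sigma')$ are local coordinates on the space of lines. The equation at $n$ reads $\sigma=0$ or $\sigma^2=-t$, and $t\neq0$ because $F$ is smooth. This gives the count.

At a node, $x-c=\sigma(\xi+o(1))$, where $\kappa m_1(\xi)m_2(\xi)=1$ and $\xi$ is orthogonal to the direction of $\lambda_0$ for the form $m_1m_2$. Orthogonality means $m_1(\xi)m_2(n')+m_2(\xi)m_1(n')=0$. Hence $m_1(\xi)^2=-m_1(n')/(\kappa m_2(n'))$, which is \eqref{square}. Uniformity follows from the holomorphic dependence on the data.
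\end{proof}

Let $n'$ and $n''$ be two partners of $n$, and let $x',x''$ be corresponding contact points near $n$. Dividing \eqref{square} gives
\begin{equation}\label{cross}
\left(\frac{m_1(x'-c)}{m_1(x''-c)}\right)^2=R\cdot(1+o(1)),\qquad R:=\frac{m_1(n')\,m_2(n'')}{m_2(n')\,m_1(n'')}.
\end{equation}
So the bitangents provide a square root of the cross-ratio $R$.

We will use the following instance. Suppose that $F_0$ contains lines $\ell_1,\dots,\ell_4$ with $\sum\ell_i=0$, and a fifth line $\ell=\ell_1+\alpha\ell_2+\beta\ell_3$. Take $m_1=\ell$, $m_2=\ell_2$, $n'=\ell_1\cap\ell_3$ and $n''=\ell_3\cap\ell_4$. Then
\begin{equation}\label{alpha}
R=\frac{\alpha}{\alpha-1}.
\end{equation}
Exchanging $\ell_2$ and $\ell_3$ gives $\beta/(\beta-1)$.

\subsection{General curves}

\begin{proof}[Proof of Theorem \ref{generic}]
Fix four lines in general position with $\sum\ell_i=0$. For $5\le s\le d$ put $\ell_s=\ell_1+\alpha_s\ell_2+\beta_s\ell_3$, with $\alpha_s,\beta_s$ indeterminates. Let $G$ be a form of degree $d$ with indeterminate coefficients, and consider
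\[F=\ell_1\cdots\ell_d+\tau G\qquad\text{over}\qquad K_1=\C(\alpha,\beta,G)((\tau)).\]
The coefficients of $F$ are algebraically independent, so $K_1$ contains the function field of the space of forms. Let $L_1$ be the field generated by the bitangents of $F$.

Lemma \ref{local} rests only on the implicit function theorem. It therefore applies to this formal deformation, with $o(1)$ meaning an element of positive valuation. The contact points in the lemma are rational over $L_1$, since the two points of each contact divisor have distinct rational limits. Elements of the form $1+o(1)$ are squares. Every node $n$ has a partner, and $t_n=\tau G(n)(1+o(1))$. By \eqref{square}, \eqref{cross} and \eqref{alpha}, the following elements are squares in $L_1$:
\[u_n\,\tau G(n)\quad(\text{$n$ a node}),\qquad\frac{\alpha_s}{\alpha_s-1},\quad\frac{\beta_s}{\beta_s-1}\quad(5\le s\le d).\]
Here $u_n\in\C(\alpha,\beta)^\times$. There are $\binom d2+2(d-4)=N-8$ of them.

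The $G(n)$ are independent linear forms in the coefficients of $G$, because a product of $d-2$ of the lines vanishes at all nodes but one. Divide the elements $u_n\tau G(n)$ by one of them and take the residue at $\tau$. Then \eqref{rule} shows that the symbol of all $N-8$ elements is nonzero. Proposition \ref{symbol} and Lemma \ref{upper} finish the proof, and also prove the first half of Corollary \ref{ed}.
\end{proof}

\subsection{A symmetric family of curves}
From now on $d$ is even. We need a family that lies entirely in $B_d$, so we must account for every bitangent. Call a union of smooth conics \emph{good} if it is nodal, and if no tangent line to a component at a node contains another node or touches another component.

\begin{lem}\label{good}
Let $F'$ be a good union of $d/2$ conics. Every smooth curve close to $F'$ lies in $B_d$, and each of its bitangents is close to a simple bitangent of $F'$.
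\end{lem}

\begin{proof}
Let $f=d/2$. There are $\nu'=2f(f-1)$ nodes. By goodness, the following are simple bitangents: the lines joining two nodes; the two tangents from a node to each of the $f-2$ conics not containing it; and the four common tangents of two conics. Lemma \ref{local} gives
\[4\binom{\nu'}2+4\nu'(f-2)+4\binom f2=2f(f-1)(4f^2-9)=b_d\]
distinct bitangents of the nearby curve.
\end{proof}

Write $d=4k+2e$ with $k\ge1$ and $e\in\{0,1\}$. We will choose small constants $\rho_0\gg\rho_1\gg\rho_2\gg\rho_3>0$, in this order. For $h\in H$ let $\ell_h=h\cdot(x+y+z)$. These four forms sum to zero, and any three are independent. For $0\le s<k$ and $h\in H$ put
\[\ell_{s,h}=\ell_h+\rho_1(\alpha_{s,h}\,\ell_{h\iota_1}+\beta_{s,h}\,\ell_{h\iota_2}).\]
Here $\alpha_{0,h}=\beta_{0,h}=0$, while for $s\ge1$ the parameters run over the circles $|\alpha_{s,h}|=10^s$ and $|\beta_{s,h}|=100^s$.

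If $e=1$ we add a conic. For $|\mu|=\frac12$, let $\Omega_0$ be the diagonal bilinear form on linear forms with entries $\frac12(1,-1-\mu,\mu)$. Then
\begin{equation}\label{omega}
\Omega_0(\ell_h,\ell_h)=0,\qquad\Omega_0(\ell_h,\ell_{h\iota_j})=1,\ -1-\mu,\ \mu\quad\text{for }j=1,2,3.
\end{equation}
Fix a symmetric form $\Omega^1$ with $\Omega^1(\ell_1,\ell_1)=1$ and $\Omega^1(\ell_h,\ell_h)=0$ for $h\ne1$. Put
\[\Omega=\Omega_0+\rho_0\sum_h\gamma_h\,(h\cdot\Omega^1),\qquad|\gamma_h|=1,\]
and let $Q$ be the smooth conic given by the adjugate matrix of $\Omega$. The discriminant of $Q$ on a line $\ell$ is a nonzero constant times $\det(\Omega)\,\Omega(\ell,\ell)$. When $\rho_0=0$, the conic touches $\ell_h$ at the point $p_h$ given by $\ell(p_h)=\Omega_0(\ell_h,\ell)$.

Let $T$ be the torus of all parameters $\alpha,\beta$ and, if $e=1$, also $\gamma,\mu$. Its dimension is $r=8(k-1)+5e$. The group $H$ permutes its coordinates, and the map
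\[\theta\longmapsto F_\theta:=Q^e\prod_{s,h}\ell_{s,h}\]
from $T$ to forms of degree $d$ is $H$-equivariant.

\begin{lem}\label{nodal}
Every $F_\theta$ is nodal. If $e=1$, the tangent line to $Q$ at a node on $\ell_{s,h}$ is close to $\ell_h$ and contains no other node.
\end{lem}

\begin{proof}
Fix $h$ and $s>s'$, and write $\Delta\alpha=\alpha_{s,h}-\alpha_{s',h}$, and similarly $\Delta\beta$. Then
\begin{equation}\label{slope}
0.9\cdot10^s\le|\Delta\beta/\Delta\alpha|\le1.2\cdot10^s.
\end{equation}
Three lines with different $h$ are not concurrent when $\rho_1$ is small. Three lines with the same $h$ are not concurrent, because the slopes \eqref{slope} for $(s,s')$ and $(s',s'')$ differ. For two lines with index $h$ and one with index $h\iota_j$, the determinant divided by $\rho_1$ tends to a nonzero multiple of $\Delta\beta$, $\Delta\alpha$ or $\Delta\beta-\Delta\alpha$. None of these vanishes. So the lines are in general position.

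Let $e=1$. As $\rho_1\to0$, the intersection points of the lines accumulate on a compact set $\Sigma$. It consists of the six points $\ell_h\cap\ell_{h'}$ and the points $\ell_h\cap(\Delta\alpha\,\ell_{h\iota_1}+\Delta\beta\,\ell_{h\iota_2})$. We have just seen that the latter lie on no other $\ell_{h'}$, so $\Sigma\setminus\ell_h$ is compact. By \eqref{omega} and \eqref{slope}, we have $p_h\notin\Sigma$ for every $\mu$; here we use $\Delta\alpha-(1+\mu)\Delta\beta\neq0$.

For small $\rho_0>0$, the conic therefore misses $\Sigma$. It meets $\ell_h$ transversally at two points close to $p_h$. The tangent at either point is close to $\ell_h$, so it misses $\Sigma\setminus\ell_h$. It meets $\ell_h$ only at its point of contact, so it misses $\Sigma$ altogether. These properties persist for small $\rho_1>0$.
\end{proof}

The curve $F_\theta$ has $\nu=\binom{4k}2+8ke$ nodes, and a direct calculation gives
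\begin{equation}\label{dim}
r+\nu=N-8.
\end{equation}

We smooth the nodes in two stages. Let $C$ be a pair of lines or a nodal union of conics. Its nodes impose independent conditions on forms of degree $\deg C$. (For a node on two of the conics, multiply the remaining conics by a conic through the other three points of their intersection and by a general quadratic form.) Fix a unitarily invariant inner product on forms. Let $\T(C)$ be the set of forms $G$ of degree $\deg C$ that are orthogonal to all forms vanishing at the nodes, and satisfy $|G(n)|=1$ for each unit vector $n$ over a node. It is a torus with one circle for each node.

First group the lines into the pairs $C=\ell_{s,h}\ell_{s,h\iota_3}$; this grouping is $H$-invariant. Choose $G_C\in\T(C)$ for each pair, and put
\[F'=Q^e\prod_C(C+\rho_2G_C).\]
This is a nodal union of smooth conics. Its nodes are close to the nodes of $F_\theta$ that were not smoothed.

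\begin{lem}\label{isgood}
Every $F'$ is good.
\end{lem}

\begin{proof}
A tangent to $C+\rho_2G_C$ at a node is close to one of the two lines $\ell$ of $C$. The nodes of $F'$ close to $\ell$ all lie on $C+\rho_2G_C$, so the tangent contains only one of them. It touches no other component, because $\ell$ meets $Q$ and each other pair of lines in two distinct points. For a tangent to $Q$ at a node, use Lemma \ref{nodal}. The limiting tangent contains no other node of $F_\theta$, and in particular it meets each pair $C$ in two distinct points.
\end{proof}

Now choose $G\in\T(F')$ and put $F=F'+\rho_3G$. This curve is smooth, so it lies in $B_d$ by Lemmas \ref{good} and \ref{isgood}. Let $Z$ be the space of all choices $(\theta,(G_C),G)$. It is a closed connected manifold with an action of $H$, and $F$ depends equivariantly on the point of $Z$.

The fibres of $Z\to T$ are tori of dimension $\nu$. On a fibre, the critical value $t_n$ of $F$ at a node $n$ of $F_\theta$ is, to leading order, a fixed nonzero multiple of $G_C(n)$ or of the value of $G$ at the nearby node of $F'$. Hence
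\begin{equation}\label{basis}
\text{the winding numbers of the $t_n$ form a basis of $H^1$ of the fibre.}
\end{equation}

\subsection{The monodromy of the family}
Put
\[Y=\SU_3\times_HZ,\qquad Y_0=\SU_3\times_HT.\]
By \eqref{dim}, $Y$ is a closed connected manifold of dimension $N$. It maps to the space of forms, and hence to $B_d$, by $[u,F]\mapsto u\cdot F$. There are fibre bundles $Y\to Y_0\to\SU_3/H$. The nodes of $u\cdot F_\theta$ form a finite cover of $Y$.

\begin{lem}\label{mono}
Suppose that a loop in $Y$ acts trivially on the bitangents. Then:
\begin{enumerate}
\item its image in $\pi_1(\SU_3/H)=H$ is trivial, so it is homotopic to a loop in $Z$;
\item it fixes every node of $F_\theta$;
\item every coordinate of $T$ has even winding number along it.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{good}, each unordered pair of nodes of $F'$ labels a group of four bitangents. The loop fixes every such pair. Since $F'$ has at least four nodes, it fixes every node of $F'$. In particular it fixes $\ell_1\cap\ell_{\iota_1}$ and $\ell_1\cap\ell_{\iota_2}$, where the subscript $1$ is the identity of $H$. Its image in $H$ permutes the lines by translating the index $h$, so this image lies in $\{1,\iota_1\}\cap\{1,\iota_2\}$. This proves (1). All the lines are then fixed, and the nodes on $Q$ correspond to nodes of $F'$. This proves (2).

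Along our loop in $Z$, nodes and contact points describe closed paths. By \eqref{cross}, every cross-ratio $R$ has even winding number. By \eqref{alpha}, the same holds for each $\alpha_{s,h}$ and $\beta_{s,h}$.

Let $e=1$. Take $m_1=\ell_{\iota_3}$, $m_2=\ell_{\iota_1}$ and $n=m_1\cap m_2$. Let $n'\in Q\cap\ell_1$ and $n''=\ell_1\cap\ell_{\iota_2}$. Both are partners of $n$; for $n'$ this holds because both branches at $n'$ have tangents close to $\ell_1$, and $n\notin\ell_1$. As $n'$ is close to $p_1$, \eqref{omega} shows that $m_1(n')/m_2(n')$ is close to $\mu$. Also $m_1(n'')/m_2(n'')=-1$. So $R$ is close to $-\mu$, and $\mu$ has even winding number.

Finally, the two points of $Q\cap\ell_h$ are not exchanged. So $\det(\Omega)\,\Omega(\ell_h,\ell_h)$ has even winding number. After division by $\rho_0$ it is close to $-\frac18\mu(1+\mu)\gamma_h$, and $1+\mu$ does not wind. Hence $\gamma_h$ has even winding number.
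\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Let $\Pi$ be the monodromy group of $E_d$ pulled back to $Y$. We construct three classes that come from $B\Pi$.

\emph{The orbit.} By Proposition \ref{orbit} and Lemma \ref{mono}(1), the pullback $w\in H^8(Y)$ of the top class of $\SU_3/H$ comes from $B\Pi$.

\emph{The torus $T$.} Since $H$ permutes the coordinates of $T$, we have $\pi_1(Y_0)=\Z^r\rtimes H$. Its quotient $\{\pm1\}^r\rtimes H$ acts on $\mathbb R^r$ by signed permutations. Let $V_0$ be the associated flat bundle on $Y_0$. On the fibre $T$ it is the sum of the M\"obius bundles of the coordinates, so $w_r(V_0)$ restricts to the top class of $T$. Its pullback to $Y$ is subordinate, by Lemma \ref{mono}(1) and (3).

\emph{The nodes.} Assign to each node $n$ of $F_\theta$ a partner $n^*$, as follows. If $n=\ell_{s,h}\cap\ell_{s',h'}$ with $h\neq h'$, let $n^*$ be the intersection of the two lines $\ell_{h''}$ with $h''\ne h,h'$. If $n=\ell_{s,h}\cap\ell_{s',h}$ or $n\in\ell_{s,h}\cap Q$, let $n^*=\ell_{h\iota_1}\cap\ell_{h\iota_2}$. These are partners by Lemma \ref{nodal}, and the assignment is $H$-equivariant.

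The sign in Lemma \ref{local} divides the four bitangents near $(nn^*,n+n^*)$ into two classes of two. Let $V_1$ be the flat bundle on $Y$ of real functions on the pairs $(n,\text{class})$ that change sign when the two classes at each node are exchanged. It has rank $\nu$. A loop that fixes all bitangents fixes all nodes by Lemma \ref{mono}(2), and then fixes all classes. So $V_1$ is subordinate. On a fibre of $Y\to Y_0$, the two classes at $n$ are exchanged exactly when $t_n$ winds an odd number of times. By \eqref{basis}, $w_\nu(V_1)$ restricts to the top class of that fibre.

Integrating along the fibres of $Y\to Y_0$ and then of $Y_0\to\SU_3/H$ gives
\[\langle w_\nu(V_1)\,w_r(V_0)\,w,\ [Y]\rangle=1.\]
This class has degree $N$ and comes from $B\Pi$. So $\sg(E_d\to B_d)\ge N+1$ by Proposition \ref{schwarz}(3). Lemma \ref{upper} gives the reverse inequality.
\end{proof}

\section{The plane curves through general points}\label{secsev}

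We now prove Theorem \ref{severi}. Fix a partition $a_1+\dots+a_s=d-3$ with $\sum\binom{a_i}2=g$. In this section we write
\[e=d-3\ge2,\qquad k=2d+g-2,\qquad\delta=\binom{d-1}2-g.\]
Let $\Lambda$ be the line $y=0$. Following \cite{CH}, we let $d+1$ of the points approach $\Lambda$. The input is
\[p_i=(x_i,\tau y_i)\quad(0\le i\le d),\qquad q_1,\dots,q_k,\]
where $x_i,y_i$ and the coordinates of the $q_j$ are indeterminates. We work over
\[K_1=K_0(x_0,\dots,x_d,y_0,\dots,y_d)((\tau)),\]
where $K_0$ is an extension of $\C(q_1,\dots,q_k)$ to be chosen below. Then $K_1$ contains the function field of $B_{d,g}$. Let $L_1$ be the extension generated by all solutions.

\subsection{Limits of solutions}
Let $S$ be a set of four of the $q_j$. Two conics through $S$ are tangent to $\Lambda$, at distinct points $(\xi_S^\pm,0)$. The conics and these points are defined over the field obtained by adjoining a square root of
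\begin{equation}\label{disc}
D_S=\prod_{q\in S}y(q)\prod_{\{q,q',q''\}\subset S}[q\,q'q''],
\end{equation}
where brackets are determinants of the vectors $(x,y,1)$. Indeed, take $S$ as a projective frame and give $\Lambda$ the coordinates $(u,v,w)$. Then the tangency condition on the pencil is a quadratic equation with discriminant $-16uvw(u+v+w)$. The elements $\xi_S^\pm$ for different $S$ are distinct, since $\xi_S^\pm$ depends nontrivially on each point of $S$.

Let $P$ be one of the two conics, tangent to $\Lambda$ at $(\xi,0)$. There are $k-4=\sum a_i(a_i+3)/2$ points $q_j$ outside $S$. Distribute them into groups of sizes $a_i(a_i+3)/2$, and let $C_i$ be the curve of degree $a_i$ through the $i$-th group. We call
\[C=P\,C_1\cdots C_s\]
a \emph{limit curve}. The $C_i$ are independent general curves. So $C$ is nodal of degree $d-1$, with $2e+\sum_{i<j}a_ia_j=\delta-1$ nodes, none on $\Lambda$. After scaling, $C(x,0)=(x-\xi)^2B(x)$, where $B=(C_1\cdots C_s)(x,0)$ has $e$ simple roots different from $\xi$.

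Let $A(x)$ be the polynomial of degree at most $d$ with $A(x_i)=-y_iC(x_i,0)$. As the $y_i$ are indeterminates, $A$ vanishes at no root of $C(x,0)$. Put
\[a_C=A(\xi)/C_y(\xi,0).\]

\begin{lem}\label{deform}
There is a solution $F$ with limit $yC$. It has exactly one singular point with limit $(\xi,0)$, and the $y$-coordinate of that point has square $\tau a_C(1+o(1))$.
\end{lem}

\begin{proof}
Put $\tau=\sigma^2$ and write $F=y\widetilde C(x,y)+\tau\widetilde A(x)$, where $\deg\widetilde C\le d-1$ and $\deg\widetilde A\le d$. The conditions $F(p_i)=0$ determine $\widetilde A$ from $\widetilde C$ by interpolation, and give $\widetilde A=A$ when $\widetilde C=C$ and $\sigma=0$. Put $\Phi=F/y$.

We solve for $\widetilde C$, up to scale, and for a point $(X,\sigma\eta)$. We require that $\Phi$ vanish at the $q_j$, that its critical values near the $\delta-1$ nodes of $C$ vanish, and that $\Phi=\Phi_x=\Phi_y=0$ at $(X,\sigma\eta)$. These equations are regular at $\sigma=0$, where the last three become
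\[\widetilde C(X,0)=0,\qquad\widetilde C_x(X,0)=0,\qquad\widetilde C_y(X,0)=\widetilde A(X)/\eta^2.\]
There are as many equations as unknowns, since $k+\delta=(d-1)(d+2)/2$. At $\sigma=0$ we have the solution $(C,\xi,\sqrt{a_C})$.

The last two equations determine the variations of $X$ and $\eta$. So the Jacobian is invertible if every polynomial $D$ of degree at most $d-1$ that vanishes at the $q_j$, at the nodes of $C$ and at $(\xi,0)$ is a multiple of $C$. Such a $D$ has $4+2e+1=2d-1$ zeros on $P$, so it vanishes on $P$. On $C_i$ it equals $C/C_i$ times a form of degree $a_i$, because it vanishes at the nodes on $C_i$. That form vanishes at the points determining $C_i$, so $D$ vanishes on $C_i$ as well. Hensel's lemma now produces $F$.

We check that $F$ has no other singularities. At the $e$ simple points of $\Lambda\cap C$ it is smooth, because $A\ne0$ there. Near $(\xi,0)$ we have $F(x,0)\neq0$, so a singular point is a critical point of $\Phi$. The last two equations give exactly two critical points, with $\eta=\pm\sqrt{a_C}+o(1)$. Their critical values differ by $4\sigma\sqrt{a_C}\,C_y(\xi,0)+O(\sigma^2)$, so only one lies on $F$. It is a node, since there $\Phi_{xx}$ is a unit, $\Phi_{xy}$ is integral and $\Phi_{yy}$ has a pole. Thus $F$ has exactly $\delta$ nodes.

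Suppose that $F$ were reducible. By smoothness at the points of $\Lambda\cap C_i$, the limit of one component would contain $\Lambda$ and all the $C_i$. The other would have limit $P$. The two would meet with total multiplicity $2$ near $(\xi,0)$, where $F$ has only one node. So $F$ is irreducible, of genus $g$.
\end{proof}

\begin{cor}\label{squares}
Every $D_S$ is a square in $L_1$. If $D_S$ is a square in $K_0$ and $C$ is a limit curve built on $S$, then $\tau a_C$ lies in $K_1$ and is a square in $L_1$.
\end{cor}

\begin{proof}
The solution $F$ is defined over $L_1$, so $C$ and the double root $\xi$ are defined over its residue field. Hensel's lemma gives $\sqrt{D_S}\in L_1$. If $D_S$ is a square in $K_0$, then $C$ and $\xi$ are defined over $K_0$. The node in Lemma \ref{deform} is then rational over $L_1$, by its uniqueness.
\end{proof}

Put $M(x)=\prod_i(x-x_i)$ and $z_i=y_i/M'(x_i)$. Lagrange interpolation gives
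\begin{equation}\label{unit}
a_C=\frac{M(\xi)}{C_y(\xi,0)}\sum_{i=0}^dz_iR_C(x_i),\qquad R_C(x):=(x-\xi)B(x).
\end{equation}
The polynomial $R_C$ has degree $d-2$.

\subsection{The choice of $K_0$}
We want the $D_S$ to have a nonzero symbol of degree $2k-6$. At the same time, enough of them must be squares in $K_0$ for \eqref{unit} to be usable.

Consider the following special configuration. The points $q_1,q_4$ are general on $\Lambda$, and $q_2,q_3$ are general in the plane. The other $k-4$ points are divided into two sets $J$ and $J'$. Those in $J$ are placed at $q_1q_2\cap q_3q_4$, and those in $J'$ at $q_1q_3\cap q_2q_4$. We take
\[(|J|,|J'|)=(e+1,\ e+g-1),\]
except that $|J|=|J'|=2$ when $(d,g)=(5,0)$. Let $K_0$ be the fraction field of the completed local ring of $(\C^2)^k$ at this configuration. Units of this ring are squares. The $q_j$ remain algebraically independent in $K_0$.

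\begin{lem}\label{base}
There is a nonzero symbol $\omega\in H^{2k-6}(K_0)$ whose entries are products of the $D_S$. For $q\in J$ and $q'\in J'$, the element $D_{\{q,q',q_2,q_3\}}$ is a square in $K_0$.
\end{lem}

\begin{proof}
The $2k-6$ functions
\[y(q_1),\quad y(q_4),\qquad[q\,q_1q_2],\ [q\,q_3q_4]\quad(q\in J),\qquad[q'q_1q_3],\ [q'q_2q_4]\quad(q'\in J')\]
are part of a regular system of parameters. Their symbol is nonzero, by iterated residues. For $q\in J$, formula \eqref{disc} gives, up to units,
\begin{align*}
D_{\{q,q_1,q_2,q_3\}}&=y(q_1)[q\,q_1q_2],&D_{\{q,q_1,q_2,q_4\}}&=y(q_1)y(q_4)[q\,q_1q_2],\\
D_{\{q,q_2,q_3,q_4\}}&=y(q_4)[q\,q_3q_4],&D_{\{q,q_1,q_3,q_4\}}&=y(q_1)y(q_4)[q\,q_3q_4].
\end{align*}
For $q'\in J'$ the same holds with $q_2$ and $q_3$ exchanged. So each of the $2k-6$ functions is a product of $D_S$'s modulo squares.

In the special configuration no three of $q,q',q_2,q_3$ are collinear, and none lies on $\Lambda$. So their $D_S$ is a unit.
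\end{proof}

Call a limit curve \emph{split} if it is built on one of the $|J||J'|$ sets $\{q,q',q_2,q_3\}$.

\begin{lem}\label{span}
There are split limit curves $C^1,\dots,C^{d-1}$ and $\Gamma^0,\dots,\Gamma^d$ with the following properties.
\begin{enumerate}
\item The $R_{C^j}$ form a basis of the polynomials of degree at most $d-2$.
\item The tangency points $\xi_0,\dots,\xi_d$ of the $\Gamma^i$ are distinct from each other and from those of the $C^j$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $(d,g)\neq(5,0)$, so that $e+g\ge3$. Fix $q'\in J'$. For each $q\in J$ take $S=\{q,q',q_2,q_3\}$, and distribute the remaining points so that $C_i$ receives $a_i$ of the $e$ points of $J\setminus\{q\}$. Let $B_q$ be the resulting polynomial $B$.

The $e+1$ polynomials $B_q$ are linearly independent. To check this, specialize the points of $J$ to distinct points $(\zeta_q,0)$ of $\Lambda$, keeping the other points general. Each $C_i$ then has $a_i$ assigned points on $\Lambda$ and $a_i(a_i+1)/2$ general ones. The latter lie on no curve of degree $a_i-1$. So no curve of degree $a_i$ through the assigned points contains $\Lambda$, and it follows that $C_i$ remains unique. Hence $B_q$ specializes to a multiple of $\prod_{\bar q\in J\setminus\{q\}}(x-\zeta_{\bar q})$. These products are independent.

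Since $\xi_S^+\ne\xi_S^-$, the polynomials $(x-\xi_S^\pm)B_q$ span all polynomials of degree at most $e+1=d-2$. Select a basis. It uses at most $d-1$ tangency points, out of $2|J||J'|\ge4(e+1)\ge2d$. This leaves $d+1$ for the $\Gamma^i$.

For $(d,g)=(5,0)$, fix one of the four sets $S$. Two pairings of the remaining four points give coprime quadratics $B,B'$. Then $(x-\xi_S^\pm)B$ and $(x-\xi_S^\pm)B'$ form a basis of the cubic polynomials. The other three sets supply the six points $\xi_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{severi}]
Consider the symbol
\[(\tau a_{C^1})\prod_{i=0}^d(a_{\Gamma^i}/a_{C^1})\prod_{j=2}^{d-1}(a_{C^j}/a_{C^1})\cdot\omega\ \in\ H^*(K_1).\]
Its degree is $2d+2k-6=6d+2g-10$. By Corollary \ref{squares} and Lemma \ref{base}, all its entries are squares in $L_1$. We show that it is nonzero.

The residue at $\tau$ removes the first factor, and leaves a symbol over $K_0(x_i,z_i)$. Next take residues along $x_0=\xi_0,\dots,x_d=\xi_d$ in turn. No sum $\sum z_iR(x_i)$ in \eqref{unit} vanishes identically in this process, because $R$ has degree $d-2$ and the $\xi_i$ are distinct. By Lemma \ref{span}(2), at the $i$-th step $M(\xi_i)$ has a simple zero and the other factors $M(\xi)$ still present are units. So this step removes the factor $(a_{\Gamma^i}/a_{C^1})$. What remains is
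\[\prod_{j=2}^{d-1}(c_j\,l_j/l_1)\cdot\omega,\qquad l_j=\sum_iz_iR_{C^j}(\xi_i),\quad c_j\in K_0^\times.\]
By Lemma \ref{span}(1), the $l_j$ are independent linear forms in the $z_i$. So this symbol is nonzero by \eqref{rule}.

Proposition \ref{symbol} and Lemma \ref{upper} now give the theorem and the second half of Corollary \ref{ed}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $r$ be the value asserted in the part under consideration.

For the lower bound we use Smale's argument \cite{Smale}. Let $U$ be the set of inputs, written in coordinates. The cover of solutions has Schwarz genus at least $r+1$ over $U$. Passing from curves to their coefficient vectors loses nothing here: the manifold $Y$ maps to the space of forms, and the field used for Theorem \ref{generic} contains the function field of that space.

Since $U$ is semialgebraic, it deformation retracts onto a compact subset $W$. The Schwarz genus over $W$ is again at least $r+1$. Take $\epsilon$ smaller than half the least distance between two solutions of one input in $W$. An algorithm with $j$ branching nodes has $j+1$ leaves. On the set of inputs in $W$ that reach a given leaf, the output is continuous, and replacing each output by the nearest solution gives a section. A section of a cover over a subset of a metric space extends to a neighbourhood. Hence $j+1\ge r+1$.

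For the upper bound, Lemma \ref{upper} provides open sets $U_0,\dots,U_r$ that cover the inputs, with a continuous ordered list of solutions on each. These lists can be written in coordinates. In part (1) this is because the $U_i$ are null-homotopic in $B_d$, so homogeneous coordinates can be chosen continuously. In parts (2) and (3) we shrink the Zariski open set until all solutions lie in one affine chart.

Let $\phi_0,\dots,\phi_r$ be a subordinate partition of unity, and put $\vartheta=1/(r+1)$. The algorithm tests $\phi_i>\vartheta/2$ for $i=0,\dots,r-1$ in turn. It returns the list on $U_i$ at the first success, and the list on $U_r$ if all tests fail. It has $r$ branching nodes.

On a compact set of inputs, arithmetic operations suffice. By the Stone--Weierstrass theorem we may replace each $\phi_i$ by a real polynomial within $\vartheta/4$ of it. The $i$-th leaf is then reached only where $\phi_i\ge\vartheta/4$. On that compact subset of $U_i$, we approximate the list of solutions within $\epsilon$ by polynomials. The lower bound holds for every compact set containing $W$, so the values agree in Smale's model. \qed

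\begin{thebibliography}{99}
\bibitem{Arone} G. Arone, A note on the homology of $\Sigma_n$, the Schwartz genus, and solving polynomial equations, \emph{Contemp. Math.} 399 (2006).
\bibitem{BF} P. Brosnan and N. Fakhruddin, Fixed points, local monodromy, and incompressibility of congruence covers, \emph{J. Algebraic Geom.} 33 (2024).
\bibitem{BR} J. Buhler and Z. Reichstein, On the essential dimension of a finite group, \emph{Compositio Math.} 106 (1997).
\bibitem{CH} L. Caporaso and J. Harris, Counting plane curves of any genus, \emph{Invent. Math.} 131 (1998).
\bibitem{CS} L. Caporaso and E. Sernesi, Recovering plane curves from their bitangents, \emph{J. Algebraic Geom.} 12 (2003).
\bibitem{CG} W. Chen and X. Gu, Topological complexity of enumerative problems and classifying spaces of $\PU_n$, arXiv:2411.00497.
\bibitem{CW} W. Chen and Z. Wan, Topological complexity of finding flex points on cubic plane curves, arXiv:2306.17303.
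\bibitem{DPS} C. De Concini, C. Procesi and M. Salvetti, On the equation of degree 6, \emph{Comment. Math. Helv.} 79 (2004).
\bibitem{FKW} B. Farb, M. Kisin and J. Wolfson, The essential dimension of congruence covers, \emph{Compositio Math.} 157 (2021).
\bibitem{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre, \emph{Cohomological invariants in Galois cohomology}, Amer. Math. Soc., 2003.
\bibitem{Harris} J. Harris, Galois groups of enumerative problems, \emph{Duke Math. J.} 46 (1979).
\bibitem{KM} M. Kontsevich and Yu. Manin, Gromov--Witten classes, quantum cohomology, and enumerative geometry, \emph{Comm. Math. Phys.} 164 (1994).
\bibitem{RY} Z. Reichstein and B. Youssin, Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties, \emph{Canad. J. Math.} 52 (2000).
\bibitem{Schwarz} A. S. Schwarz, The genus of a fiber space, \emph{Amer. Math. Soc. Transl.} 55 (1966).
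\bibitem{Smale} S. Smale, On the topology of algorithms, I, \emph{J. Complexity} 3 (1987).
\bibitem{Vassiliev} V. A. Vassiliev, Cohomology of braid groups and complexity of algorithms, \emph{Funct. Anal. Appl.} 22 (1988).
\end{thebibliography}

\end{document}
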